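\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newcommand{\ThreeSUM}{\textsf{3SUM}}
\newcommand{\op}{\mathit{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Mind the Remainder:\\ A Two-Prime Reduction to Dictionary Matching with One Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Dictionary Matching with One Gap (DMOG) we preprocess a dictionary $D$ of
patterns, each with one gap, and then report their matches in a text. Amir,
Kopelowitz, Levy, Pettie, Porat and Shalom proved that the \ThreeSUM{} conjecture
forces $\delta(G_D)^{1-o(1)}$ time per character, where $\delta(G_D)$ is the
degeneracy of the graph of the dictionary. Their proof rests on the hardness of
triangle enumeration, which in turn rests on the hardness of set intersection.

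We give a direct, self-contained proof of about one page. Each number in one of the
three \ThreeSUM{} sets becomes a two-letter pattern, namely its remainders modulo two
random primes. The other two sets become the texts. The proof covers the whole range
of degeneracies and tolerates nearly quadratic preprocessing. The lower bound for
bounded gaps follows in a few more lines.

Since the \ThreeSUM{} conjecture has recently been refuted, we state our results as
unconditional reductions. We also observe that the online lower bound survives under
the Online Matrix-Vector conjecture.
\end{abstract}

\section{Introduction}

A virus signature often consists of two fixed strings with arbitrary data between
them. Scanning network traffic for many such signatures at once leads to the
following problem, studied by Amir et al.~\cite{Gap}.

\begin{definition}
The gapped pattern $P_1\{\alpha,\beta\}P_2$ matches the string $P_1$, followed by
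between $\alpha$ and $\beta$ arbitrary characters, followed by the string $P_2$. An
unbounded gap ($\alpha=0$, $\beta=\infty$) is written $P_1*P_2$. The
\emph{DMOG problem} is:

\smallskip
\begin{tabular}{ll}
Input: & A dictionary $D$ of $d$ gapped patterns, and a text $T$.\\
Output: & For each position of $T$, the patterns of $D$ with a match ending there.
\end{tabular}
\end{definition}

In the \emph{online} problem, $D$ is preprocessed first and each position must be
answered before the next character is read. The gaps are \emph{uniformly bounded} if
all patterns share the same finite $\alpha$ and $\beta$. The bipartite graph $G_D$
has the first subpatterns on the left, the second subpatterns on the right, and one
edge per pattern. Its \emph{degeneracy} $\delta(G_D)$ is the maximum, over all
subgraphs, of the minimum degree. A pattern is \emph{two-letter} if $P_1$ and $P_2$
are single characters. DMOG with two-letter patterns and unbounded gaps is the
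\emph{Induced Subgraph} (ISG) problem of~\cite{Gap}.

The main theorem of~\cite{Gap} (Theorem~3 in the arXiv version) reads as follows.
If \ThreeSUM{} needs $n^{2-o(1)}$ expected time, then every DMOG algorithm with
preprocessing time $O(|D|\,\delta(G_D)^{1-\Omega(1)})$ and sub-polynomial reporting
time needs $\delta(G_D)^{1-o(1)}$ time per character. Here $|D|$ is the total size of
the dictionary, and all costs are amortized and expected. The proof gives hard
instances with $\delta(G_D)=\Theta(d^x)$ for each constant $0<x<1/2$.

\paragraph{Previous Work.}
The reductions written out in~\cite{Gap} are short because they start from a theorem
of Kopelowitz, Pettie and Porat~\cite{KPP}, who built on
P\u{a}tra\c{s}cu~\cite{Pat}: enumerating triangles is \ThreeSUM-hard in graphs of
prescribed degeneracy. The difficulty lies in that theorem. Fischer, Kaliciak and
Polak~\cite{FKP} derandomized it. Simpler reductions from \ThreeSUM{} to triangle
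enumeration were given by Abboud, Bringmann and Fischer~\cite{ABF} over vector spaces
(see~\cite{FJX} for the integers), and by Chan and Xu~\cite[Appendix~A]{CX}. The last
is the closest work to ours. It hashes modulo a random prime, splits the remainder
into digits, and enumerates the carries. To reach DMOG from any of these reductions,
one must control the degeneracy of a tripartite graph and then apply the reductions
of~\cite{Gap}. Table~\ref{tab} compares the routes.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|l|p{5cm}|p{6cm}|}
\hline
Proof & Problems between \ThreeSUM{} and ISG & Ingredients\\
\hline\hline
\cite{KPP}, \cite{Gap} & set intersection, triangle enumeration, vertex-triangles
 & almost linear and balanced hashing, a graph transformation to bound degeneracy\\
\hline
\cite{FKP}, \cite{KPP}, \cite{Gap} & the same three
 & a self-reduction, a deterministically chosen modulus, the same transformation\\
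\hline
\cite{CX}, \cite{Gap} & triangle enumeration, vertex-triangles
 & a random prime, digits and carries, a separate bound on degrees\\
\hline\hline
This paper & none & two random primes\\
\hline
\end{tabular}
\caption{Routes from \ThreeSUM{} to DMOG.}\label{tab}
\end{table}

Alman and Vassilevska Williams~\cite{AV} recently refuted the \ThreeSUM{} conjecture.
A simpler algorithm appears in~\cite{CIMY}, and time $O(n^{1.921})$ is achieved
in~\cite{Fast}. Read as a bare implication, the theorem of~\cite{Gap} is therefore
now vacuous. Its remaining content is the reduction, which turns a fast DMOG
algorithm into a fast \ThreeSUM{} algorithm. That reduction is what we prove, and we
make no use of the refutation.

\subsection{Our Results}

We reduce \ThreeSUM{} directly to DMOG. The only outside fact used is that an
interval $[z,2z]$ contains $\Omega(z/\log z)$ primes. The same construction gives the
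other three lower bounds of~\cite{Gap}, for ISG, for uniformly bounded gaps, and for
vertex-triangles queries. We do not revisit the upper bounds of~\cite{Gap}.

\paragraph{The Model.}
An instance of \ThreeSUM{} consists of sets $A,B,C$ of $n$ integers each, and asks
whether $a+b=c$ for some $(a,b,c)\in A\times B\times C$. The integers have
$n^{o(1)}$ bits, which includes the usual polynomially bounded case. Algorithms may
be randomized but are always correct. As in the lower bounds of~\cite{Gap}, the
alphabet has polynomial size, and one dictionary serves many texts.\footnote{An
algorithm for one text can serve many, by logging its memory writes and undoing them
after each text. Many texts are necessary when gaps are unbounded. For two-letter
patterns, a single text takes only $O(d+|T|+\op)$ time: when a first letter is seen
for the first time, add each of its patterns to a list kept at the second letter.}
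An algorithm has \emph{preprocessing time} $\pi$, \emph{time per character} $\tau$
and \emph{reporting time} $\rho$ if it handles texts of total length $N$, with $\op$
reports in all, in expected time
\[ O(\pi+\tau N+\rho\cdot\op). \]
In Theorems~\ref{thm:main}--\ref{thm:tri} the algorithm may see its entire input in
advance.

\subsection{The Lower Bound Story}

To check that $a+b\equiv c$ modulo both $p$ and $q$, we need four remainders of $a$
and $b$. Fix two of them, $i=a\bmod p$ and $j=b\bmod q$. The two conditions become
\[ a+j\equiv c \pmod q \qquad\text{and}\qquad i+b\equiv c\pmod p. \]
The first no longer mentions $b$, and the second no longer mentions $a$. So $a$ can
supply the first letter of a pattern, $b$ can supply the second, and the pattern
depends on $c$ alone. Remainders add exactly, so there are no carries. There are only
$q$ first letters, so the degeneracy is at most $q$ however unevenly the numbers are
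distributed. No load balancing is needed.

\begin{theorem}\label{thm:main}
Fix $0<x\le 1/2$ and $0<\eps\le1$. Suppose that DMOG with unbounded gaps can be
solved with preprocessing time $O(d^{2-\eps})$, time per character
$O(\delta(G_D)^{1-\eps})$ and sub-polynomial reporting time, even just for
two-letter dictionaries with $\delta(G_D)=\Theta(d^x)$. Then \ThreeSUM{} can be
solved in $n^{2-\eps x/2+o(1)}$ expected time.
\end{theorem}

These dictionaries have $|D|=O(d)$, so
$|D|\,\delta(G_D)^{1-\eps}=O(d^{2-\eps})$. Hence Theorem~\ref{thm:main} implies the
main theorem of~\cite{Gap} and its ISG version (Theorem~2 there), for every $x$. It
also has a consequence that the known \ThreeSUM{} algorithms do not give. With
$x=1/2$ and $\eps=1/3$, a DMOG algorithm with time $O(\delta(G_D)^{2/3})$ per
character and preprocessing time $O(d^{5/3})$ would solve \ThreeSUM{} in time
$O(n^{1.917})$.

The next two theorems give Theorems~4 and~1 of~\cite{Gap}, respectively. A
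\emph{vertex-triangles query} asks for all triangles through a given vertex of a
preprocessed graph.

\begin{theorem}\label{thm:bounded}
Theorem~\ref{thm:main} also holds for uniformly bounded gaps, with time per character
$O((\beta-\alpha)^{1-\eps})$. It suffices that the algorithm handles a single text,
with $\beta-\alpha=\Theta(\delta(G_D))=\Theta(d^x)$ and any prescribed
$\alpha=O(d^x)$.
\end{theorem}

\begin{theorem}\label{thm:tri}
Fix $0<\eps\le1$. Suppose that every graph $G$ with $m$ edges can be preprocessed in
time $O(m\,\delta(G)^{1-\eps})$, so that a vertex-triangles query at a vertex of
degree $\hat d$ takes time $O((\hat d\,\delta(G))^{1-\eps})$ plus sub-polynomial time
per triangle, all amortized and expected. Then \ThreeSUM{} can be solved in
$n^{2-\eps/4+o(1)}$ expected time.
\end{theorem}

For this side result we treat only one graph density, whereas the proof
through~\cite{KPP} treats all of them.

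\paragraph{Borrowed Ideas.}
Hashing modulo random primes and counting false positives is standard;
see~\cite{CH,FKP,CX}. Splitting a hash value into parts and enumerating some of them
goes back to~\cite{Pat,KPP}. Sampling solutions before calling a listing algorithm is
also standard; see, e.g.,~\cite{AFKLM}. Two-letter patterns, texts that list left
vertices before right vertices, and dummy letters come from~\cite{Gap}. Our
contribution is the crossed use of two moduli displayed above, which makes the set
$C$ itself the dictionary.

\paragraph{A Note on Other Conjectures.}
Amir et al.\ left it unclear whether the Online Matrix-Vector (OMv) conjecture
implies their bound. That conjecture is not affected by~\cite{AV}.
Appendix~\ref{app:omv} shows that it does imply the bound for online DMOG, even with
arbitrary polynomial preprocessing.

\section{\ThreeSUM{}: The Reduction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
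Put $\eta=\eps x/2$, $P=n^{1-x+\eta}$ and $Q=n^x$, so that $Q\le P\le n$. Choose
primes $p\in[P,2P]$ and $q\in[Q,2Q]$ uniformly and independently. We use $q$ left
letters $\ell_z$, with subscripts read modulo $q$, and $p$ right letters $r_z$, with
subscripts read modulo $p$.

\medskip\noindent\textbf{The dictionary.}
Let
\[ D=\{\ell_c*r_c : c\in C\}, \]
and store with each pattern the list of those $c$ that produce it. Right vertices of
$G_D$ have degree at most $q$, so $\delta(G_D)\le q$. To meet the promise on the
degeneracy, add the patterns of a complete bipartite graph $K_{q,\lceil 4n/q\rceil}$
on fresh letters, which no text will use. Since $q^2\le4n$, we now have
$\delta(G_D)=q$ and $d=\Theta(n)$.

\medskip\noindent\textbf{The texts.}
For each $i\in\Z_p$ and $j\in\Z_q$, the text $T_{ij}$ lists
\[
 \ell_{a+j}\ \text{ for all } a\in A \text{ with } a\equiv i \!\!\pmod p,
 \quad\text{and then}\quad
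 r_{i+b}\ \text{ for all } b\in B \text{ with } b\equiv j \!\!\pmod q.
\]
Each $a$ contributes to $q$ texts and each $b$ to $p$ texts, so the total length is
$n(p+q)=O(nP)$. Each pair $(a,b)$ meets in exactly one text. There $i\equiv a\pmod p$
and $j\equiv b\pmod q$, so the two letters are $\ell_{a+b}$ and $r_{a+b}$. Call
$(a,b,c)\in A\times B\times C$ a \emph{candidate} if both $p$ and $q$ divide
$a+b-c$. Then
\begin{equation}\label{eq:key}
 \text{the letters of $a$ and $b$ match the pattern $\ell_c*r_c$}
 \iff (a,b,c)\text{ is a candidate.}
\end{equation}

\medskip\noindent\textbf{The algorithm.}
To \emph{test} a pair $(b,c)$ is to check by binary search whether $c-b\in A$.
\begin{enumerate}
\item Test $n$ independent uniform pairs from $B\times C$. If one succeeds, answer
yes and stop.
\item Run the DMOG algorithm on $D$ and all the texts. Whenever a pattern is reported
at the letter of some $b$, test $(b,c)$ for each $c$ on the pattern's list. Answer
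yes if and only if some test succeeds.
\end{enumerate}
A successful test exhibits a solution. Conversely, a solution $(a,b,c)$ is a
candidate, so by~\eqref{eq:key} step~2 tests $(b,c)$. The answer is thus always
correct.

\medskip\noindent\textbf{The number of reports.}
Every report causes at least one test. Charge a test of $(b,c)$ in step~2 to a triple
$(a,b,c)$, where the letter of $a$ begins the reported match. This triple is a
candidate by~\eqref{eq:key}. It is charged at most once, because $(a,b)$ determines
the text. So it suffices to count candidates.

If $a+b\ne c$, then $a+b-c$ has $n^{o(1)}$ prime divisors. There are
$\Omega(P/\log n)$ choices for $p$ and $\Omega(Q/\log n)$ choices for $q$, so the
triple is a candidate with probability at most $n^{o(1)}/(PQ)$. The expected number
of such candidates is at most $n^{3+o(1)}/(PQ)=n^{2-\eta+o(1)}$.

The other candidates are the solutions. If there are $t$ of them, then exactly $t$
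pairs $(b,c)$ pass the test, so step~2 is reached with probability
$(1-t/n^2)^n\le e^{-t/n}$. The expected number of tests charged to solutions is
therefore at most $te^{-t/n}\le n$.

\medskip\noindent\textbf{The running time.}
We ignore factors $n^{o(1)}$. Sieving for the primes, sorting, building the instance
and step~1 take time $nP$. Preprocessing takes $n^{2-\eps}\le n^{2-\eta}$. The
reports and tests take $n^{2-\eta}$. Scanning the texts takes
\[ nP\cdot Q^{1-\eps}=n^{2+\eta-\eps x}=n^{2-\eta}, \]
which also dominates $nP$. The expected total is $n^{2-\eta+o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Keep the dictionary, but give every pattern the gap $\{\alpha,\beta\}$ with
$\beta=\alpha+2q$. Let $L_{ij}$ be the left part of $T_{ij}$ with repeated letters
removed, so that $|L_{ij}|\le q$. Cut the right part of $T_{ij}$ into as few pieces
of length at most $q$ as possible. The right parts of the $pq$ texts have total
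length $np$, so there are at most $np/q+pq=O(np/q)$ pieces. For each piece $R$ of
$T_{ij}$, form the \emph{block}
\[ L_{ij}\ \#^{\alpha}\ R\ \#^{\beta+1}, \]
where $\#$ is a new letter. Concatenate all blocks into one text. As $\alpha=O(q)$,
its length is $O(np)$.

A left letter is separated from a right letter of its own block by at least $\alpha$
and at most $\beta$ characters. It is separated from any right letter of a later
block by more than $\beta$ characters. Each right letter therefore receives exactly
the reports that it received in $T_{ij}$. Since $\beta-\alpha=2q$, the analysis above
applies unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Take $x=1/2$ and the blocks just constructed, with $\alpha=0$. Form $G$ from $G_D$ by
adding one vertex per block, adjacent to those vertices of $G_D$ that occur in the
block. The new vertices have degree at most $2q$, so $\delta(G)\le2q$ and $m=O(np)$.
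The triangles through a block's vertex correspond to the patterns that match in the
block. Each such pattern ends at every copy of its right letter in the block.
Querying all block vertices thus yields all the reports of step~2, with at least one
report per triangle. Apart from reporting, this costs
\[ O\bigl(np\cdot q^{1-\eps}+(np/q)\cdot q^{2-2\eps}\bigr)=O(nPQ^{1-\eps}), \]
which is the scanning time in the proof of Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABF} A.~Abboud, K.~Bringmann, N.~Fischer. Stronger 3-SUM lower bounds for
approximate distance oracles via additive combinatorics. STOC 2023.
\bibitem{AFKLM} A.~Abboud, N.~Fischer, Z.~Kelley, S.~Lovett, R.~Meka. New graph
decompositions and combinatorial Boolean matrix multiplication algorithms.
arXiv:2311.09095.
\bibitem{AV} J.~Alman, V.~Vassilevska Williams. Truly subquadratic 3SUM and truly
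subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783.
\bibitem{Gap} A.~Amir, T.~Kopelowitz, A.~Levy, S.~Pettie, E.~Porat, B.~R.~Shalom.
Mind the gap. arXiv:1503.07563. Later versions in ISAAC 2016 and Algorithmica 2019.
\bibitem{CH} T.~M.~Chan, Q.~He. Reducing 3SUM to Convolution-3SUM. SOSA 2020.
\bibitem{CIMY} T.~M.~Chan, R.~Itakura, Z.~Ma, Y.~Yu. 3SUM made simpler (without
matrix multiplication), $k$-SUM hypothesis refuted for odd $k$, and real 3SUM/APSP
derandomized. arXiv:2610.42012.
\bibitem{CX} T.~M.~Chan, Y.~Xu. Simpler reductions from Exact Triangle. SOSA 2024.
arXiv:2310.11575.
\bibitem{FJX} N.~Fischer, C.~Jin, Y.~Xu. New applications of 3SUM-counting in
fine-grained complexity and pattern matching. arXiv:2410.20764.
\bibitem{FKP} N.~Fischer, P.~Kaliciak, A.~Polak. Deterministic 3SUM-hardness.
arXiv:2310.12913.
\bibitem{HKNS} M.~Henzinger, S.~Krinninger, D.~Nanongkai, T.~Saranurak. Unifying and
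strengthening hardness for dynamic problems via the online matrix-vector
multiplication conjecture. STOC 2015.
\bibitem{KPP} T.~Kopelowitz, S.~Pettie, E.~Porat. Higher lower bounds from the 3SUM
conjecture. SODA 2016.
\bibitem{LW} K.~G.~Larsen, R.~Williams. Faster online matrix-vector multiplication.
SODA 2017.
\bibitem{Pat} M.~P\u{a}tra\c{s}cu. Towards polynomial lower bounds for dynamic
problems. STOC 2010.
\bibitem{Fast} 3SUM in $O(n^{1.921})$ time via selected-entries subset convolution.
arXiv:2612.10907.
\end{thebibliography}

\appendix
\section{DMOG and the OMv Conjecture}\label{app:omv}

This appendix is independent of the proofs above. We use the following result of
Henzinger et al.~\cite[Theorem~2.4]{HKNS}. An algorithm preprocesses an $n\times n$
Boolean matrix $M$ in polynomial time. It then receives $n$ pairs $(u,v)$ of Boolean
vectors, and must output the Boolean product $u^{\mathsf T}Mv$ before seeing the next
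pair. Under the OMv conjecture, no such algorithm answers all pairs in time
$O(n^{3-\Omega(1)})$ with error probability at most $1/3$.

The link between these products and queries about induced subgraphs is
known~\cite{HKNS,LW}. To apply it to a reporting problem, we only need to stop early.
Here the preprocessing must end before the first text arrives, and the texts then
cost $O(\tau N+\rho\cdot\op)$ in expectation.

\begin{theorem}
Assume the OMv conjecture, and fix $0<x\le1/2$ and $0<\eps<1$. No online DMOG
algorithm for two-letter dictionaries with $\delta(G_D)=\Theta(d^x)$ has polynomial
preprocessing time, time per character $O(\delta(G_D)^{1-\eps})$ and sub-polynomial
reporting time. The same holds for uniformly bounded gaps with
$\beta-\alpha=\Theta(\delta(G_D))$.
\end{theorem}

\begin{proof}
Take distinct letters $\ell_1,\dots,\ell_n,r_1,\dots,r_n$ and let
$D=\{\ell_i*r_j: M_{ij}=1\}$. Pad $D$ with $K_{n,\lceil n^{1/x-1}\rceil}$ on fresh
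letters, so that $\delta(G_D)=n$ and $d=\Theta(n^{1/x})$.

Given $(u,v)$, start a new text. Feed it the letters $\ell_i$ with $u_i=1$, and then
the letters $r_j$ with $v_j=1$. Stop after the first character that causes a report.
A report occurs if and only if $u^{\mathsf T}Mv=1$. The text has at most $2n$
characters and causes at most $n$ reports, so all $n$ pairs take expected time
$O(n^{3-\eps})+n^{2+o(1)}$.

Abort the preprocessing or the query phase if it exceeds six times its expected time
bound. By Markov's inequality this gives worst-case time bounds with error
probability at most $1/3$, a contradiction. Replacing every gap by $\{0,2n\}$ changes
no match, which proves the bounded case.
\end{proof}

\end{document}
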